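\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\F}{\mathcal{F}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Kazhdan projections, martingales and unbounded representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

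\begin{document}

\begin{abstract}
Dru\c{t}u and Nowak proved that, for isometric representations on uniformly convex Banach spaces, a spectral gap is equivalent to the convergence of a random walk to a Kazhdan projection. We extend this equivalence to unbounded representations. On spaces of martingale cotype $q$ it holds when the operator norms grow slower than $n^{1/(2q)}$ on balls of radius $n$, and it fails at this rate. A spectral gap for the dual representations as well can raise the critical exponent: on Hilbert spaces it moves from $1/4$ to $1/3$. We also show that the equivalence characterizes superreflexivity. In particular, it fails for isometric representations on a space of type $2$.
\end{abstract}

\maketitle

\section{Introduction}

The rigidity of a group is often recorded by a single idempotent. A locally compact group has property $(T)$ exactly when its maximal $C^*$-algebra contains a \emph{Kazhdan projection}, an element which projects onto the invariant vectors in every unitary representation \cite{AW}. Lafforgue's strong property $(T)$ asks for such an element in algebras built from representations on Banach spaces whose norms are allowed to grow \cite{Laf}. A Kazhdan projection always forces a spectral gap. The subject of this paper is the converse.

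Dru\c{t}u and Nowak \cite[Theorem 1.1]{DN} proved the converse for isometric representations on a uniformly convex family of Banach spaces. They showed that a spectral gap is equivalent to a contraction property of a Markov operator, and to uniform convergence of its powers to the projection onto the invariant vectors. Their theorem has two hypotheses, one on the representations and one on the spaces. We determine how far each can be relaxed.

\subsection*{Spectral gaps for unbounded representations}

Let $\F$ be a family of representations of a locally compact group $G$. For a compact symmetric set $S\subseteq G$ containing the identity $e$, put
\[
\omega_S(n)=\sup\{\norm{\pi_g}\ :\ \pi\in\F,\ g\in S^n\}.
\]
We always assume that these numbers are finite. We say that $\F$ \emph{grows slower than $n^\gamma$} if $\liminf_n \omega_S(n)/n^\gamma=0$ for every such $S$. We write $E^\pi$ for the invariant vectors of a representation $\pi$ on $E$, $A_\pi^\mu=\int\pi_g\,d\mu(g)$ for the Markov operator of a probability measure $\mu$, and $\oF$ for the family of contragredient representations. The remaining terms are defined in Section \ref{sec:prelim}.

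\begin{theorem}\label{thm:main}
Let $G$ be a locally compact group and $2\le q<\infty$. Let $\F$ be a family of representations of $G$ which has martingale cotype $q$ and grows slower than $n^{1/(2q)}$. The following are equivalent:
\begin{enumerate}
\item $\F$ has a spectral gap;
\item for some compactly supported probability measure $\mu$ and some $\lambda<1$, the operator induced by $A_\pi^\mu$ on $E/E^\pi$ has norm at most $\lambda$ for all $\pi\in\F$;
\item for some compactly supported probability measure $\mu$, some $K<\infty$ and some $\lambda<1$, there are projections $P_\pi$ onto $E^\pi$ such that
\[
\norm{(A_\pi^\mu)^k-P_\pi}\le K\lambda^k\qquad(\pi\in\F,\ k\ge1);
\]
\item the algebra $C_\F(G)$ contains a Kazhdan projection.
\end{enumerate}
In that case {\rm(iii)} holds for every $\mu$ admissible for a Kazhdan set. If such a $\mu$ has a continuous density $\rho$, then $\rho^{*k}$ converges in $C_\F(G)$ to a Kazhdan projection. This projection is central if every $\pi\in\F$ is complemented. The latter is automatic if, for some $r$, the family $\oF$ has martingale cotype $r$ and $\F$ grows slower than $n^{1/(2r)}$.
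\end{theorem}

For isometric representations on a uniformly convex family, $\omega_S\equiv1$ and both $\F$ and $\oF$ have finite martingale cotype. Theorem \ref{thm:main} therefore contains \cite[Theorem 1.1]{DN}. On Hilbert spaces it applies as soon as $\norm{\pi_g}=o(|g|^{1/4})$, where $|g|$ is a word length. The proof is effective, and it uses the growth bound at one scale only (Theorem \ref{thm:local}).

Uniformly bounded representations are reduced to isometric ones by renorming \cite{BFGM,DN}, and this is how the theorem of Dru\c{t}u and Nowak enters the recent work \cite{DV}. That reduction is not available for unbounded representations. The closest result there is due to de la Salle \cite{dlS}. For arbitrary families he characterized Kazhdan projections by the existence of a signed measure which halves the displacement of every vector. He also showed that they survive small deformations when the first cohomology vanishes. To our knowledge, it was not known that a spectral gap alone is enough at any polynomial rate of growth.

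Our proof applies Pisier's martingale cotype inequality \cite{Pis75} along the random walk. Mendel and Naor used this inequality in a related way for vector-valued functions on graphs \cite{MN}. Martingales along random walks also appear in the study of cocycles of isometric representations by Naor and Peres \cite{NP}; see \cite{BG} for the uniformly bounded case.

For unbounded representations a gap for $\F$ need not pass to $\oF$, and assuming both can improve the exponent. Put
\[
\gamma(q,r)=\max\left\{\frac1{2q},\ \frac1{2r},\ \frac13\Big(\frac1q+\frac1r\Big)\right\}.
\]
We call the notion of spectral gap used in \cite{DN}, which includes an invariant complement to $E^\pi$, a \emph{split} spectral gap.

\begin{theorem}\label{thm:two}
Suppose that $\F$ has martingale cotype $q$, that $\oF$ has martingale cotype $r$, and that $\F$ grows slower than $n^{\gamma(q,r)}$. Then $C_\F(G)$ contains a central Kazhdan projection if and only if both $\F$ and $\oF$ have a split spectral gap. The projection is then the limit of the convolution powers of a probability density, with exponential speed.
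\end{theorem}

\subsection*{Optimality of the exponents}

None of these exponents can be increased. Let $\FF$ be the free group on $a,b$, and let $r'$ be the exponent conjugate to $r$.

\begin{theorem}\label{thm:sharp}
Let $2\le q,r<\infty$.
\begin{enumerate}
\item There is a family of representations of $\FF$ on $\ell_q$, with $\norm{\pi_g}\le4(1+|g|)^{1/(2q)}$, which has a split spectral gap and no Kazhdan projection.
\item There is a representation of $\FF$ on $\ell_{r'}$, with $\norm{\pi_g}\le4(1+|g|)^{1/(2r)}$, which has a spectral gap and is not complemented.
\item Let $\theta>\gamma(q,r)$, or let $q=r$ and $\theta=\gamma(q,q)$. There is a representation $\pi$ of $\FF$ on $\ell_q\oplus\ell_{r'}$, with $\norm{\pi_g}=O((1+|g|)^\theta)$, such that neither $\pi$ nor $\opi$ has almost invariant vectors and there is no Kazhdan projection.
\end{enumerate}
\end{theorem}

On Hilbert spaces the critical exponent is thus exactly $1/4$ for a one-sided gap and exactly $1/3$ for a two-sided gap. The examples are built from Haagerup's cocycle \cite{Haa}, with weights that share its growth between the cocycle and the linear part. Non-complemented representations of polynomial growth go back to Lafforgue \cite[Th\'eor\`eme 1.4]{Laf}, and non-central Kazhdan projections were found in \cite{dlS}. What is new here is that the examples match the positive results.

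\subsection*{The role of superreflexivity}

Strong property $(T)$ is known for all spaces of nontrivial type for $SL_3$ over a local field; see \cite{Yao} and the references there. One might hope that nontrivial type could also replace uniform convexity in the theorem of Dru\c{t}u and Nowak. In fact no class of spaces beyond the superreflexive ones can, in the following sense.

\begin{theorem}\label{thm:super}
For a real Banach space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is superreflexive;
\item there is $\gamma>0$ such that, for every locally compact group, every family of representations on spaces finitely representable in $X$ which grows slower than $n^\gamma$ and has a spectral gap admits a central Kazhdan projection;
\item every uniformly bounded family of representations of $\FF$ on spaces finitely representable in $X$ which has a split spectral gap admits a Kazhdan projection.
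\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:type}
There is a family of isometric representations of $\FF$ on one Banach space of type $2$ which has a split spectral gap, although every Markov operator has norm arbitrarily close to $1$ on the family and there is no Kazhdan projection.
\end{corollary}

The proof starts from the equal-signs-additive bases of Brunel and Sucheston \cite{BS75,BS76}. These have served in other characterizations of superreflexivity \cite{OR,vN}; see also the characterization by Markov type in \cite{OAI}. We let the modular group act on such a basis through the cyclic order of the projective line, and show that finite cotype forces a spectral gap.

\subsection*{Applications}

Section \ref{sec:algebras} gives Kazhdan projections for representations of small exponential growth, with an explicit rate of optimal order. In Section \ref{sec:ergodic} we obtain an invariant measure and an exponential ergodic theorem for actions which are not assumed to preserve a measure.

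\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Martingale cotype}

A Banach space $E$ has \emph{martingale cotype $q$} with constant $C\ge1$ if every $E$-valued martingale $(M_k)_{k=0}^n$ in $L_q$ satisfies
\begin{equation}\label{eq:cotype}
\sum_{k=1}^n\EE\norm{M_k-M_{k-1}}^q\le C^q\,\EE\norm{M_n}^q .
\end{equation}
A family of representations has martingale cotype $q$ if its spaces do, with a common constant.

We use the following results of Pisier \cite{Pis75,Pis16}. A space is superreflexive if and only if it has martingale cotype $q$ for some $q<\infty$. If $X$ is superreflexive, there are $q,r,C$ such that every space finitely representable in $X$ has martingale cotype $q$, and its dual has martingale cotype $r$, with constant $C$. This covers any family with a common modulus of convexity, since its $\ell_2$-sum is uniformly convex \cite{Day}. For $1<p<\infty$, the space $L_p$ has martingale cotype $\max(p,2)$.

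\subsection{Admissible measures}

All measures on $G$ are Radon, and $s\cdot\nu$ is the left translate of $\nu$ by $s$.

\begin{definition}
Let $Q\subseteq G$ be compact and $M\ge1$. A compactly supported probability measure $\mu$ is \emph{$(Q,M)$-admissible} if there is a probability measure $\nu$ with $s\cdot\nu\le M\mu$ for all $s\in Q\cup\{e\}$. It is \emph{admissible for $Q$} if this holds for some $M$.
\end{definition}

This is the domination property of the admissible measures of \cite{DN}, all of which are included. There is always an admissible measure with continuous density: take $\nu$ with density in $C_c(G)$, and a density for $\mu$ that is positive on $(Q\cup\{e\})\supp\nu$. Averaging $\mu$ with its image $\check\mu$ under inversion makes it symmetric as well.

\subsection{Representations and complements}

Representations are strongly continuous, on real or complex Banach spaces. We write
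\[
[v]=\dist(v,E^\pi),\qquad E_\pi=\overline{\operatorname{span}}\{\pi_gv-v\ :\ g\in G,\ v\in E\}.
\]
The representation is \emph{complemented} if $E=E^\pi\oplus E_\pi$. On a reflexive space the contragredient $\opi_g=\pi_{g^{-1}}^*$ is strongly continuous, and
\[
(E^*)^{\opi}=(E_\pi)^\perp,\qquad (E^*)_{\opi}=(E^\pi)^\perp,\qquad (A_\pi^\mu)^*=A_{\opi}^{\check\mu}.
\]
So our $E_\pi$ agrees with that of \cite{DN}. The families $\F$ and $\oF$ have the same functions $\omega_S$.

\subsection{Spectral gaps and Kazhdan projections}

\begin{definition}
The family $\F$ has a \emph{spectral gap} if there are a compact set $Q$ and $\kappa>0$ such that
\[
\sup_{s\in Q}\norm{\pi_sv-v}\ge\kappa\,[v]\qquad(\pi\in\F,\ v\in E).
\]
Then $(Q,\kappa)$ is a \emph{Kazhdan pair} and $Q$ is a \emph{Kazhdan set}. The family has a \emph{split spectral gap} if each $\pi\in\F$ is complemented and, for some $Q$ and $\kappa$, we have $\sup_{s\in Q}\norm{\pi_sv-v}\ge\kappa\norm v$ for all $\pi\in\F$ and $v\in E_\pi$.
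\end{definition}

A representation has \emph{no almost invariant vectors} if it has a spectral gap and $E^\pi=0$.

\begin{lemma}\label{lem:split}
A family has a split spectral gap if and only if it has a spectral gap and is complemented with uniformly bounded projections.
\end{lemma}

\begin{proof}
Assume a split gap, and let $u=z+v$ with $z\in E^\pi$ and $v\in E_\pi$. Then
\[
\kappa[u]\le\kappa\norm v\le\sup_{s\in Q}\norm{\pi_su-u}\le\Big(1+\sup_{s\in Q}\norm{\pi_s}\Big)\norm u ,
\]
which gives both assertions. Conversely, if $P$ is the projection onto $E^\pi$ along $E_\pi$, then $\norm v\le\norm{I-P}\,[v]$ for $v\in E_\pi$.
\end{proof}

Let $C_\F(G)$ be the Hausdorff completion of the convolution algebra $C_c(G)$ for the seminorm $\norm f_\F=\sup_{\pi\in\F}\norm{\pi(f)}$. The same formula gives the norm of every element of $C_\F(G)$. Following \cite{dlS}, a \emph{Kazhdan projection} is an idempotent $p$ in the closure of $\{f\in C_c(G):\int f=1\}$ such that $\pi(p)$ is a projection onto $E^\pi$ for all $\pi\in\F$. Those considered in \cite{DN,Laf} are the central ones.

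\section{Random walks, martingales and spectral gaps}

In this section $\F$ has martingale cotype $q$ with constant $C$, and $\mu$ is a compactly supported probability measure. We fix a compact symmetric set $S\supseteq\supp\mu\cup\{e\}$ and write $\omega=\omega_S$. For $\pi\in\F$ we put $A=A_\pi^\mu$ and
\[
D(w)=\Big(\int_G\norm{\pi_gw-Aw}^q\,d\mu(g)\Big)^{1/q}.
\]

\subsection{From Kazhdan pairs to summable orbits}

Martingale cotype bounds $D$ from above along an orbit of $A$, while a spectral gap bounds it from below.

\begin{lemma}\label{lem:mart}
For all $v\in E$ and $n\ge1$,
\[
\sum_{j=0}^{n-1}D(A^jv)^q\le C^q\omega(n)^q\sup_{g\in S^n}\norm{\pi_gv}^q .
\]
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_n$ be independent with law $\mu$. Put $X_0=e$, $X_k=g_1\cdots g_k$ and $M_k=\pi_{X_k}A^{n-k}v$. Then
\[
M_k-M_{k-1}=\pi_{X_{k-1}}(\pi_{g_k}-A)A^{n-k}v .
\]
This has mean zero given $g_1,\dots,g_{k-1}$, so $(M_k)$ is a martingale. Since $X_{k-1}^{-1}\in S^n$, we have
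\[
\EE\norm{M_k-M_{k-1}}^q\ge\omega(n)^{-q}D(A^{n-k}v)^q .
\]
Now apply \eqref{eq:cotype}, noting that $M_n=\pi_{X_n}v$.
\end{proof}

\begin{lemma}\label{lem:var}
If $(Q,\kappa)$ is a Kazhdan pair and $\mu$ is $(Q,M)$-admissible, then $[Aw]\le M^{1/q}(1+2/\kappa)D(w)$ for all $w\in E$.
\end{lemma}

\begin{proof}
Let $\nu$ be as in the definition of admissibility, and put $u=A_\pi^\nu w$. For $s\in Q\cup\{e\}$, Jensen's inequality gives
\[
\norm{\pi_su-Aw}=\norm{\int_G(\pi_gw-Aw)\,d(s\cdot\nu)(g)}\le M^{1/q}D(w).
\]
Hence $\kappa[u]\le\sup_{s\in Q}\norm{\pi_su-u}\le2M^{1/q}D(w)$. Finally $[Aw]\le[u]+\norm{u-Aw}$.
\end{proof}

Under the hypotheses of Lemma \ref{lem:var}, set
\begin{equation}\label{eq:L}
L=CM^{1/q}(1+2/\kappa).
\end{equation}
The two lemmas together give our basic estimate:
\begin{equation}\label{eq:key}
\Big(\sum_{j=1}^n[A^jv]^q\Big)^{1/q}\le L\,\omega(n)\sup_{g\in S^n}\norm{\pi_gv}.
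\end{equation}

\subsection{From summable orbits to projections}

We pass from \eqref{eq:key} to exponential decay by means of a Lyapunov function, in the spirit of Datko \cite{Dat}. No assumption is made on $\omega$ beyond the scale $n$.

\begin{theorem}\label{thm:local}
Let $(Q,\kappa)$ be a Kazhdan pair for $\F$, let $\mu$ be $(Q,M)$-admissible, and let $L$ be as in \eqref{eq:L}. Suppose that for some $n$
\[
B:=\big(L\,\omega(n)^2\big)^q\le n/2,
\]
and put $\lambda=\big(1-\frac1{2(1+B)}\big)^{1/q}$. Then for every $\pi\in\F$ there is a projection $P_\pi$ onto $E^\pi$ such that, for all $k\ge0$,
\[
\norm{A^k-P_\pi}\le\frac{(1+\omega(1))(1+B)^{1/q}}{1-\lambda}\,\lambda^k .
\]
If $\mu$ has a continuous density $\rho$, then $\rho^{*k}$ converges in $C_\F(G)$ to a Kazhdan projection.
\end{theorem}

\begin{proof}
The left side of \eqref{eq:key} does not change when an invariant vector is added to $v$. Therefore $\sum_{j=1}^n[A^jv]^q\le B[v]^q$. Define
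\[
N(v)=\sum_{j=0}^{n-1}(n-j)[A^jv]^q .
\]
Then $n[v]^q\le N(v)\le n(1+B)[v]^q$, and
\[
N(Av)-N(v)=\sum_{j=1}^n[A^jv]^q-n[v]^q\le-\frac n2[v]^q\le-\frac{N(v)}{2(1+B)} .
\]
So $N(A^kv)\le\lambda^{qk}N(v)$, which gives $[A^kv]\le(1+B)^{1/q}\lambda^k[v]$.

As $A-I$ vanishes on $E^\pi$, we have $\norm{(A-I)w}\le(1+\omega(1))[w]$. It follows that
\[
\norm{A^{k+1}-A^k}\le(1+\omega(1))(1+B)^{1/q}\lambda^k .
\]
Thus $A^k$ converges at the stated speed to an operator $P_\pi$. This operator is the identity on $E^\pi$ and satisfies $[P_\pi v]=0$ for all $v$, so it is a projection onto $E^\pi$.

The estimate is uniform over $\F$ and $\pi(\rho^{*k})=A^k$. Hence the functions $\rho^{*k}$, which have integral $1$, converge in $C_\F(G)$ to an element $p$ with $\pi(p)=P_\pi$. Since $\pi(p^2-p)=0$ for all $\pi\in\F$, it is an idempotent.
\end{proof}

\subsection{From projections back to Kazhdan pairs}

The reverse implication is standard (compare \cite{DN,dlS}), and it needs neither cotype nor a growth condition.

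\begin{lemma}\label{lem:back}
Let $m$ be a compactly supported scalar measure with $m(G)=1$, and let $\lambda<1$. If $[\pi(m)v]\le\lambda[v]$ for all $v$, then $(\supp m,(1-\lambda)/\norm m)$ is a Kazhdan pair for $\pi$. The hypothesis holds if $\norm{\pi(m)-P}\le\lambda$ for some operator $P$ with range in $E^\pi$.
\end{lemma}

\begin{proof}
We have $(1-\lambda)[v]\le[v-\pi(m)v]\le\norm m\sup_{s\in\supp m}\norm{v-\pi_sv}$. For the last assertion, note that $[\pi(m)v]=[(\pi(m)-P)(v-z)]\le\lambda\norm{v-z}$ for every $z\in E^\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Assume (i), and let $\mu$ be admissible for a Kazhdan set. The growth hypothesis says that $\liminf_n\omega(n)^{2q}/n=0$, so Theorem \ref{thm:local} applies. It gives (iii), (iv) and the convergence of $\rho^{*k}$. By Lemma \ref{lem:back}, (iii) implies (ii) for a high convolution power of $\mu$, and (ii) implies (i). The same lemma, applied to $f\in C_c(G)$ with $\int f=1$ and $\norm{f-p}_\F\le1/2$, shows that (iv) implies (i).

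Suppose that every $\pi\in\F$ is complemented. The closed subspace $E_\pi$ is invariant under $A$, so $P_\pi E_\pi\subseteq E_\pi\cap E^\pi=0$. Thus $P_\pi$ is the projection along $E_\pi$. It commutes with $\pi$, and so $p$ is central.

Finally, suppose that $\oF$ has martingale cotype $r$ with constant $C'$ and that $\F$ grows slower than $n^{1/(2r)}$. Write $P=P_\pi$. Since $PA=P$, every $\psi$ in the range of $P^*$ satisfies $A^*\psi=\psi$. Lemma \ref{lem:mart}, applied to $\opi$ and $\check\mu$, gives
\[
n\int_G\norm{\pi_g^*\psi-\psi}^r\,d\mu(g)\le (C')^r\omega(n)^{2r}\norm\psi^r\qquad(n\ge1).
\]
The integral must therefore vanish. By continuity, $P\pi_g=P$ for all $g\in\supp\mu$.

The support of $\mu$ need not generate $G$, so let $h\in G$ be arbitrary. The measure $\frac12(\mu+\delta_h)$ is also admissible. Its limit projection $P'$ satisfies $P'\pi_g=P'$ for $g\in\supp\mu\cup\{h\}$. Hence $P'A^k=P'$, and in the limit $P'P=P'$. But $P'P=P$, because $P'$ fixes $E^\pi$. So $P=P'$ and $P\pi_h=P$.

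This shows that $P$ vanishes on $E_\pi$. On the other hand, $I-P=\lim_k(I-A^k)$ takes values in $E_\pi$. Therefore $E=E^\pi\oplus E_\pi$. \qed

\section{Kazhdan projections in group Banach algebras}\label{sec:algebras}

\subsection{Central projections and two-sided gaps}

To prove Theorem \ref{thm:two} we use \eqref{eq:key} twice, once on each side of the same operator.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $p$ be a central Kazhdan projection and put $P=\pi(p)$. Each $\pi_g$ is a strong limit of operators $\pi(f)$, so $P\pi_g=\pi_gP=P$. Also, $I-\pi(f)$ takes values in $E_\pi$ whenever $\int f=1$. Hence $P$ is the projection onto $E^\pi$ along $E_\pi$, and $\norm P\le\norm p_\F$. Its adjoint is the corresponding projection for $\opi$. Choose $f$ with $\int f=1$ and $\norm{f-p}_\F\le1/2$. Lemma \ref{lem:back} applies to $\pi(f)$ and to $\pi(f)^*=\int f(g)\opi_{g^{-1}}\,dg$. By Lemma \ref{lem:split}, both families have a split spectral gap.

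Conversely, assume that both have a split spectral gap. After complexifying, we may assume that the spaces are complex. Let $P_\pi$ be the projection onto $E^\pi$ along $E_\pi$; these are uniformly bounded by Lemma \ref{lem:split}. Let $\sigma$ be the restriction of $\pi$ to $E_\pi$. Restriction of functionals is an equivariant contraction from $(E^*)_{\opi}$ onto $(E_\pi)^*$, with inverse of norm at most $\norm{I-P_\pi}$. So the families $\{\sigma\}$ and $\{\overline\sigma\}$ have no nonzero invariant vectors, have martingale cotypes $q$ and $r$ respectively, and have a common Kazhdan set $Q$.

Choose a symmetric measure $\mu$, admissible for $Q$, with continuous density $\rho$. Let $S$ and $\omega=\omega_S$ be as before, for the family $\F$. Put $T=A_\sigma^\mu$, so that $T^*=A_{\overline\sigma}^\mu$. Since $\norm{(A_\pi^\mu)^k-P_\pi}\le\norm{T^k}\norm{I-P_\pi}$, it suffices to show that $\norm{T^k}$ decays exponentially, uniformly in $\pi$. Indeed, $\rho^{*k}$ then converges to an element $p$ with $\pi(p)=P_\pi$, which is a central Kazhdan projection.

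If $\gamma(q,r)$ equals $1/(2q)$ or $1/(2r)$, this decay follows from Theorem \ref{thm:main} for $\{\sigma\}$ or $\{\overline\sigma\}$. So assume that $3\gamma(q,r)=1/q+1/r$. For $|z|\ge1$ let
\[
R=\frac1n\sum_{j=1}^nz^{-j}T^j .
\]
H\"older's inequality and \eqref{eq:key}, for $\sigma$ and for $\overline\sigma$, give constants $L,L'$ independent of $\pi$, $n$ and $z$ such that
\begin{align*}
\norm{Rv}&\le L\,\omega(n)\,n^{-1/q}\sup_{g\in S^n}\norm{\sigma_gv},\\
\norm{R^*\psi}&\le L'\omega(n)\,n^{-1/r}\sup_{h\in S^n}\norm{\sigma_h^*\psi}.
\end{align*}
Taking $v=\sigma_hu$ in the first inequality gives $\norm{R\sigma_h}\le L\,\omega(n)\omega(2n)n^{-1/q}$ for $h\in S^n$. Now take $\psi=R^*\varphi$ in the second, and use $\sigma_h^*R^*=(R\sigma_h)^*$. We obtain
\[
\norm{R^2}\le LL'\,\omega(2n)^3\,n^{-1/q-1/r}.
\]
By the growth hypothesis and the monotonicity of $\omega$, we can fix $n$ so that the right side is at most $1/2$.

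Let $\mathbf T$ be the direct sum of all the operators $T$, acting on the $\ell_\infty$-sum of the spaces $E_\pi$. If some $z$ with $|z|\ge1$ were in the spectrum of $\mathbf T$, then $1$ would be in the spectrum of $\frac1n\sum_{j=1}^nz^{-j}\mathbf T^j$. This is impossible, since the square of that operator has norm at most $1/2$. So $\mathbf T$ has spectral radius less than $1$, as required.
\end{proof}

\subsection{Small exponential growth}

Because Theorem \ref{thm:local} involves a single scale, it also reaches the representations considered by Lafforgue.

\begin{corollary}\label{cor:exp}
Let $\F$ have martingale cotype $q$ with constant $C$, and Kazhdan pair $(Q,\kappa)$. Let $\rho$ be the continuous density of a $(Q,M)$-admissible measure supported in $S$, and let $L$ be as in \eqref{eq:L}. Suppose that $c\ge1$ and
\[
\omega_S(n)\le c\exp(sn)\quad\text{for all }n,\qquad 0<s\le\tfrac14(8Lc^2)^{-q}.
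\]
Then $\rho^{*k}$ converges in $C_\F(G)$ to a Kazhdan projection.
\end{corollary}

\begin{proof}
For $n=\lceil2(8Lc^2)^q\rceil$ we have $sn\le1$, so $\omega_S(n)^2\le8c^2$. Apply Theorem \ref{thm:local}.
\end{proof}

The order $c^{-2q}$ is optimal. Indeed, $1+n\le s^{-1}\exp(sn)$ for $0<s\le1$. So the family in Theorem \ref{thm:sharp}(i) satisfies $\norm{\pi_g}\le c\exp(s|g|)$ with $s=(4/c)^{2q}$, for every $c\ge4$.

Dru\c{t}u and Nowak remark in \cite[Section 4]{DN} that, for unbounded representations, it is not clear whether the approximating functions can be taken non-negative. A central Kazhdan projection is unique, as it acts by the projection along $E_\pi$. Under the hypotheses of Theorem \ref{thm:main} or Theorem \ref{thm:two}, it is therefore always a limit of probability densities.

\section{An application to nonsingular actions}\label{sec:ergodic}

Unbounded representations arise naturally from actions that distort a measure.

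\begin{corollary}
Let $G$ be generated by a finite symmetric set $S\ni e$, and let it act nonsingularly on a probability space $(X,\nu)$. Assume that the numbers $w(n)=\max_{g\in S^n}\norm{dg_*\nu/d\nu}_\infty$ are finite, that $\liminf_n w(n)/\sqrt n=0$, and that for some $\kappa>0$
\[
\kappa\norm{f-\textstyle\int f\,d\nu}_2\le\max_{s\in S}\norm{f\circ s-f}_2\qquad(f\in L_2(\nu)).
\]
Then $G$ preserves a probability measure $h\nu$ equivalent to $\nu$, with $h\in L_2(\nu)$. If $\mu$ is uniform on $S$, there are $K<\infty$ and $\lambda<1$ such that
\[
\Big\lVert\sum_{g}\mu^{*k}(g)\,f\circ g-\int fh\,d\nu\Big\rVert_2\le K\lambda^k\norm f_2\qquad(f\in L_2(\nu),\ k\ge1).
\]
\end{corollary}

\begin{proof}
The representation $\pi_gf=f\circ g^{-1}$ on $L_2(\nu)$ satisfies $\omega_S(n)\le w(n)^{1/2}$. Its invariant vectors are the constants, and $(S,\kappa)$ is a Kazhdan pair. Apply Theorem \ref{thm:main} with $q=r=2$. The limit projection has the form $Pf=\int fh\,d\nu$ with $h\in L_2(\nu)$. It is positive and $P1=1$, so $h\nu$ is a probability measure. This measure is invariant because $P\pi_g=P$. The set $\{h=0\}$ is then invariant and not conull, so it is null.
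\end{proof}

\section{Spectral gaps without Kazhdan projections}

All the examples below have no nonzero invariant vectors and satisfy
\begin{equation}\label{eq:obstruction}
\norm f_\F\ge\Big|\sum_gf(g)\Big|\qquad\text{for all finitely supported } f .
\end{equation}
A Kazhdan projection would be both $0$ and a limit of functions of sum $1$, which \eqref{eq:obstruction} excludes. Conditions (ii) and (iii) of Theorem \ref{thm:main} fail for the same reason.

\subsection{Twisting by characters}

Let $\chi_t$ be the character of $\FF$ with $\chi_t(a)=\chi_t(b)=\exp(it)$.

\begin{lemma}\label{lem:twist}
Let $\pi$ be a representation of $\FF$ on a complex Banach space $E$, with no almost invariant vectors and with a nonzero invariant functional. Suppose that $\chi_t\pi$ has no nonzero invariant functional for $0<t\le1$. Then, for small $t_0>0$, the family $\F=\{\chi_t\pi:0<t\le t_0\}$ has a split spectral gap, has no nonzero invariant vectors, and satisfies \eqref{eq:obstruction}.
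\end{lemma}

\begin{proof}
We have
\[
\norm{\chi_t(s)\pi_sv-v}\ge\norm{\pi_sv-v}-|\chi_t(s)-1|\norm{\pi_s}\norm v .
\]
Since Kazhdan sets in $\FF$ are finite, the representations $\chi_t\pi$ with small $t$ have no almost invariant vectors, uniformly in $t$. By the Hahn--Banach theorem $E_{\chi_t\pi}=E$, so the gap is split. If $\varphi\ne0$ is $\pi$-invariant, then $\varphi\circ(\chi_t\pi)(f)=\big(\sum_gf(g)\chi_t(g)\big)\varphi$. Letting $t\to0$ gives \eqref{eq:obstruction}.
\end{proof}

\subsection{Weighted spaces on the tree}

Label the edge of the Cayley tree from $x$ to $xs$ by $(x,s)\in\FF\times\{a,b\}$, and put $d(x,s)=\max(|x|,|xs|)$. For $1<p<\infty$ and $\theta\in\mathbb R$, let $V_{p,\theta}$ be the space of complex functions $F$ on the edges with finite norm $\norm{d^{-\theta}F}_p$. Its dual is $V_{p',-\theta}$.

Let $\tau_gF(x,s)=F(g^{-1}x,s)$. Since $d(gx,s)\le(1+|g|)d(x,s)$, we have
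\[
\norm{\tau_g}\le(1+|g|)^{|\theta|}.
\]
Let $c$ be the cocycle determined by $c(s)=\delta_{(e,s)}$ for $s\in\{a,b\}$ and by $c(gh)=c(g)+\tau_gc(h)$. The function $c(g)$ equals $\pm1$ on the edges of the geodesic from $e$ to $g$, and vanishes elsewhere. Hence
\begin{equation}\label{eq:cocycle}
\norm{c(g)}_{V_{p,\theta}}^p=\sum_{k=1}^{|g|}k^{-\theta p}.
\end{equation}
The formula $\sigma_g(F,u)=(\tau_gF+u\,c(g),u)$ defines a representation on the space $V_{p,\theta}\oplus_p\CC$, which is isometric to $\ell_p$.

\begin{lemma}\label{lem:tree}
Neither $\tau$ nor $\sigma$ has almost invariant vectors.
\end{lemma}

\begin{proof}
The weights are polynomial. So an element of $V_{p,\theta}$ cannot have constant nonzero modulus on a set of edges of exponential growth. In particular, $\tau$ has no nonzero invariant vector.

Suppose that $F_n$ are unit vectors with $\tau_sF_n-F_n\to0$ for $s=a,b$. Every weak cluster point is invariant, so $F_n\to0$ weakly, and hence pointwise. The functions $U_n=d^{-\theta}F_n$ are unit vectors of the unweighted $\ell_p$, and
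\[
\tau_sU_n-U_n=d^{-\theta}(\tau_sF_n-F_n)+\Big(1-\frac{d^{-\theta}}{\tau_s(d^{-\theta})}\Big)\tau_sU_n .
\]
The multiplier in the last term vanishes at infinity, so both terms tend to $0$ in $\ell_p$. This gives almost invariant vectors in $\ell_p(\FF)\oplus\ell_p(\FF)$, contradicting the non-amenability of $\FF$.

Now let $(F_n,u_n)$ be almost invariant unit vectors for $\sigma$. By the first part, $u_n$ does not tend to $0$. A weak cluster point, suitably scaled, is then an invariant vector $(F,1)$. The function $f(x)=F(x,a)$ satisfies
\[
f(x)-f(a^{-1}x)=\delta_e(x),\qquad f(x)=f(b^{-1}x).
\]
So $f$ is constant on the reduced words ending in $a^{-1}$, and constant on the remaining words, and the two values differ by $1$. Both sets grow exponentially, which contradicts $F\in V_{p,\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Take $p=q$ and $\theta=1/(2q)$. By \eqref{eq:cocycle}, $\norm{c(g)}^q\le2|g|^{1/2}$, and so $\norm{\sigma_g}\le4(1+|g|)^\theta$. The coordinate $u$ is an invariant functional.

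If a functional is invariant under $\chi_t\sigma$, then its restriction to $V_{q,\theta}$ has constant modulus on each of the two orbits of edges, and so it is zero. The functional is thus a multiple of $u$, and it vanishes if $0<t\le1$. Lemmas \ref{lem:tree} and \ref{lem:twist} give the required family.

(ii) Take $p=r$ and $\theta=1/(2r)$, and consider $\overline\sigma$ on $E^*$, where $E=V_{r,\theta}\oplus_r\CC$. By the argument in (i), its invariant vectors form the line spanned by $u$. The quotient by this line is $\tau$ on $V_{r',-\theta}$, so $\overline\sigma$ has a spectral gap by Lemma \ref{lem:tree}. However, $(E^*)_{\overline\sigma}=(E^\sigma)^\perp=E^*$, so $\overline\sigma$ is not complemented.

(iii) Let $V=V_{q,\theta}$ and $W=V_{r,\theta}$. Let $E$ be the $\ell_2$-sum $V\oplus\CC\oplus W^*$, which is isomorphic to $\ell_q\oplus\ell_{r'}$. We regard elements of $W$ as functionals on $W^*$. As $\FF$ is free, there is a unique representation of the form
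\[
\pi_g=\begin{pmatrix}\tau_g&c(g)&K_g\\0&1&c(g^{-1})\\0&0&\tau_g\end{pmatrix}
\qquad\text{with }K_a=K_b=0 .
\]
Here the upper $2\times2$ block is $\sigma$ on $V\oplus\CC$, and the lower one is the contragredient of $\sigma$ on $W\oplus\CC$.

The representation $\pi$ has $\sigma$ on $V\oplus\CC$ as a subrepresentation, with quotient $\tau$ on $W^*$. If a sequence of unit vectors is almost invariant, its image in the quotient tends to $0$ by Lemma \ref{lem:tree}. So the sequence approaches $V\oplus\CC$, which contradicts the same lemma. Likewise, $\opi$ has $\sigma$ on $W\oplus\CC$ as a subrepresentation, with quotient $\tau$ on $V^*$, so it has no almost invariant vectors. The middle entry of $\pi(f)$ is $\sum_gf(g)$, which gives \eqref{eq:obstruction}.

It remains to estimate the growth. For $s\in\{a,b\}$, the identity $\pi_s\pi_{s^{-1}}=I$ gives $K_{s^{-1}}=c(s^{-1})\otimes c(s)$. For a reduced word $g=s_1\cdots s_n$, multiplying the matrices gives
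\[
K_g=\sum_{i\le j}\varepsilon_{ij}\,v_i\otimes w_j,\qquad\varepsilon_{ij}\in\{0,1\},
\]
where
\[
v_i=\tau_{s_1\cdots s_{i-1}}c(s_i),\qquad w_j=\tau_{(s_{j+1}\cdots s_n)^{-1}}c(s_j^{-1}).
\]
Up to sign, the $v_i$ are the indicators of the distinct edges in the support of $c(g)$, and the $w_j$ are those of $c(g^{-1})$. Hence $\norm{K_g}\le\norm{c(g)}_V\norm{c(g^{-1})}_W$.

By \eqref{eq:cocycle}, this product is $O(n^\beta)$, up to a logarithmic factor when $\theta\in\{1/q,1/r\}$, where
\[
\beta=\Big(\frac1q-\theta\Big)_++\Big(\frac1r-\theta\Big)_+
=\max\Big\{0,\ \frac1q-\theta,\ \frac1r-\theta,\ \frac1q+\frac1r-2\theta\Big\}.
\]
If $\theta>\gamma(q,r)$, then $\beta<\theta$. If $q=r$ and $\theta=2/(3q)$, then $\beta=\theta$ and there is no logarithm. Both factors of the product are at least $1$ for $g\neq e$, so in either case all entries of $\pi_g$ have norm $O((1+|g|)^\theta)$.
\end{proof}

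\subsection{Non-superreflexive spaces and the projective line}

We use the following theorem of Brunel and Sucheston \cite{BS75,BS76}; see \cite[Lemma 2.2 and Theorem 2.3]{OR}. For every non-reflexive real Banach space $Z$ there is a norm on the finitely supported real sequences, with completion finitely representable in $Z$, such that:
\begin{itemize}
\item inserting or deleting zero coefficients does not change the norm;
\item replacing two adjacent coefficients by their sum does not increase it.
\end{itemize}

Let $X$ be a real Banach space which is not superreflexive. Some non-reflexive space is finitely representable in $X$, so there is a norm with these two properties whose completion is finitely representable in $X$. We may assume that this completion has finite Rademacher cotype. This is automatic if $X$ has finite cotype. Otherwise every Banach space is finitely representable in $X$, by the Maurey--Pisier theorem \cite{MP}, and we take the $\ell_1$-norm.

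Identify the rational projective line with the ordered set $\Omega=\mathbb Q\cup\{-\infty\}$. Intervals are taken in $\Omega$. For a finitely supported function $v:\Omega\to\mathbb R$, let $\norm v$ be the norm of its sequence of values, read in increasing order of the argument. We normalize so that $\norm{\delta_x}=1$. The completion $Y$ is finitely representable in $X$ and has finite cotype.

Put $m(v)=\sum_xv(x)$. The two properties above now read as follows. Transporting $v$ by a map which is strictly increasing on its support preserves the norm. \emph{Collapsing} an interval $I$, that is, replacing $v\one_I$ by $m(v\one_I)\delta_x$ for some $x\in I$, does not increase the norm. In particular $|m(v)|\le\norm v$.

\begin{lemma}\label{lem:intervals}
There are $\beta\ge1$ and $N\ge1$ such that every finitely supported $v$ satisfies:
\begin{enumerate}
\item $\norm{v\one_I}\le\beta\norm v$ for every interval $I$;
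\item $\norm{v\one_{[j,j+1)}}\le\frac14\norm v$ for some $j\in\{1,\dots,N\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $I$ be a nonempty proper initial segment, and choose $x\in I$ and $y\notin I$. Put $s=m(v\one_I)$ and $t=m(v)-s$. Collapsing $I$ and its complement gives $\norm{s\delta_x+t\delta_y}\le\norm v$. The left side is a fixed norm on $\mathbb R^2$, so $|t|\le\beta_0\norm v$ for a constant $\beta_0$. Collapsing only the complement gives $\norm{v\one_I+t\delta_y}\le\norm v$. Hence $\norm{v\one_I}\le(1+\beta_0)\norm v$. Every interval is a difference of two initial segments, so $\beta=2(1+\beta_0)$ works.

(ii) Let $Y$ have cotype $p<\infty$ with constant $C_p$. Fix an integer $k\ge8\beta$ with $k^{1/p}>16\,C_p\,\beta(\beta+1)$, and take $N>k(2\beta k+1)$. Suppose that $\norm v=1$ and that (ii) fails.

The numbers $m(v\one_{[-\infty,j)})$, for $1\le j\le N$, lie in $[-\beta,\beta]$. By the pigeonhole principle, there are indices $j_0<\dots<j_k$ for which they are within $1/k$ of one another. For $1\le i\le k$ put
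\[
J_i=[j_{i-1},j_i),\qquad u_i=v\one_{J_i}-m(v\one_{J_i})\,\delta_{j_{i-1}} .
\]
Then $|m(v\one_{J_i})|\le1/k$. Since $J_i\supseteq[j_{i-1},j_{i-1}+1)$, part (i) gives $\norm{v\one_{J_i}}\ge1/(4\beta)$. It follows that
\[
\norm{u_i}\ge\frac1{8\beta},\qquad\Big\lVert\sum_{i=1}^ku_i\Big\rVert\le\beta+1 .
\]
As $m(u_i)=0$, collapsing $J_i$ deletes $u_i$ from the sum. So every subsum has norm at most $\beta+1$, and $\norm{\sum_i\pm u_i}\le2(\beta+1)$ for all choices of signs. The cotype inequality now gives $k^{1/p}/(8\beta)\le2C_p(\beta+1)$, contrary to the choice of $k$.
\end{proof}

Let $\FF$ act on $\Omega$ through the modular group, by $a(x)=x+1$ and $b(x)=-1/x$. Put $\pi_gv=v\circ g^{-1}$.

\begin{proposition}\label{prop:circle}
The representation $\pi$ extends to a uniformly bounded representation on $Y$ with no almost invariant vectors.
\end{proposition}

\begin{proof}
Let $g\in\FF$ and $x_0=g^{-1}(-\infty)$. The map $g$ is strictly increasing on each of the intervals $[-\infty,x_0)$ and $[x_0,\infty)$. By Lemma \ref{lem:intervals}(i), $\norm{\pi_g}\le2\beta$.

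Let $I^+=[0,\infty)$ and $I^-=[-\infty,0)$. The map $b$ sends $I^-$ increasingly onto $I^+$, and $aba(x)=x/(x+1)$ sends $I^+$ increasingly onto $[0,1)$. So the elements $g_j^+=a^{j+1}ba$ and $g_j^-=g_j^+b$ send $I^+$ and $I^-$, respectively, increasingly onto $[j,j+1)$. Let $Q=\{g_j^\pm:1\le j\le N\}$.

Given a finitely supported $v$, choose $j$ as in Lemma \ref{lem:intervals}(ii). Then
\[
\norm{v\one_{I^\pm}}=\big\lVert(\pi_{g_j^\pm}v)\one_{[j,j+1)}\big\rVert\le\tfrac14\norm v+\beta\max_{g\in Q}\norm{\pi_gv-v}.
\]
Adding the two inequalities gives $\max_{g\in Q}\norm{\pi_gv-v}\ge\norm v/(4\beta)$. By density, this holds on all of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Pisier's results and Theorem \ref{thm:main} show that (i) implies (ii), with $\gamma=1/(2\max(q,r))$. It is clear that (ii) implies (iii).

Suppose that (i) fails, and let $Y$ and $\pi$ be as above. The complexification of $\pi$, acting on $Y_\CC$, has no almost invariant vectors, and it has the invariant functional $m$. Let $\varphi$ be invariant under $\chi_t\pi$, with $0<t\le1$. Since $a$ fixes $-\infty$ and $\chi_t(a)\ne1$, we have $\varphi(\delta_{-\infty})=0$. The action on $\Omega$ is transitive, so $\varphi=0$. Lemma \ref{lem:twist} now yields a uniformly bounded family on $Y_\CC$ which has a split spectral gap and satisfies \eqref{eq:obstruction}. These properties persist when $Y_\CC$ is regarded as a real space.

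Finally, choose strictly increasing maps of $\Omega$ into $[0,1)$ and into $[1,2)$. By Lemma \ref{lem:intervals}(i), they induce an isomorphism of the real space $Y_\CC=Y\oplus Y$ onto a closed subspace of $Y$. This subspace is finitely representable in $X$. Transporting the family to it shows that (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:type}]
Let $X$ be James's non-reflexive space of type $2$ \cite{Jam}. Then $Y_\CC$ has type $2$. All the representations $\chi_t\pi$ are isometric for the equivalent norm $\sup_g\norm{\pi_gv}$. By \eqref{eq:obstruction} for this norm, $\sup_t\lVert A^\mu_{\chi_t\pi}\rVert=1$ for every finitely supported probability measure $\mu$. By approximation in $\ell_1(\FF)$, the same holds for every probability measure.
\end{proof}

\subsection{The critical exponent of a Banach space}

Let $X$ be infinite-dimensional and superreflexive, and let $q_X$ be the infimum of its martingale cotypes. By Theorem \ref{thm:main}, on spaces finitely representable in $X$, a spectral gap yields a Kazhdan projection for growth $O(n^\gamma)$ whenever $\gamma<1/(2q_X)$. If $q_X$ is also the infimum of the Rademacher cotypes of $X$, then $\ell_{q_X}$ is finitely representable in $X$ \cite{MP}, and Theorem \ref{thm:sharp}(i) shows that this exponent is exact. We have not settled the remaining case.

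\begin{question}
Is $1/(2q_X)$ the critical exponent also when the martingale and Rademacher cotype indices of $X$ differ?
\end{question}

\end{document}
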